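\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\newtheorem*{alg}{Algorithm 1}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\iT}{^{-\mathrm T}}
\newcommand{\F}{_{\mathrm F}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\allowdisplaybreaks

\title{\bf Efficient Estimation for Random Dot Product Graphs of Growing Dimension: A Cross-fitted One-step Procedure and a Sharp Threshold}
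\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a latent position of a random dot product graph can be estimated as accurately as if all other positions were known. Let $n$ be the number of vertices, $\rho$ the sparsity factor, and $\lambda$ the smallest eigenvalue of the second moment matrix of the positions. We construct a cross-fitted one-step estimator that is efficient whenever $n\rho\lambda^2\to\infty$, with no further restriction on the dimension $d$, the condition number or the sparsity. This allows $d=o(\sqrt{n\rho})$. Locally, every contrast of every row is asymptotically normal with the oracle variance, and the Wald ellipsoid for the whole row has the nominal coverage. Globally, the sum of squares error is asymptotic to the oracle value. Conversely, if $n\rho\lambda^2$ has a finite positive limit, then no estimator is efficient uniformly in a small neighborhood of the true positions, however the orthogonal alignment is chosen. These results assume that the inner products of the positions are bounded away from $0$ and $1$. In fixed dimension we obtain the limit theorem without this assumption as well.
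\end{abstract}

{\it Keywords:} Asymptotic normality; Cross-fitting; Growing dimension; Instrumental variables; Local efficiency.

\section{Introduction}

A random dot product graph \citep{YS} assigns a vector $x_i\in\mathbb R^d$ to each of $n$ vertices and joins $i$ and $j$ with probability $\rho x_i\T x_j$. The classical estimator of these latent positions is the adjacency spectral embedding \citep{STP}. Its rows are asymptotically normal \citep{Ath,TP}, but it does not use the Bernoulli likelihood.

\citet{XX} showed that one Fisher scoring step repairs this defect. Each row of their one-step estimator has the limit law of the oracle maximum likelihood estimator, which knows the other positions, and the sum of squares error converges to the oracle value. They assume that $d$ is fixed, that the smallest eigenvalue $\lambda$ of $n^{-1}\sum_i x_ix_i\T$ is bounded below, that all $x_i\T x_j$ are bounded away from $0$ and $1$, and that $n\rho^5\gg(\log n)^2$.

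Later work has mainly relaxed the last assumption. \citet{Xie} extended the row-wise limit theorem to logarithmic degrees. The eigenvector theory in that paper lets $d$ grow, but it requires $n\rho\gtrsim\log n$ and a bound involving the condition number (Assumptions 2 and 5 of the arXiv version). In the present setting that bound forces $n\rho\lambda^4\gtrsim1$, and hence $n\rho\gtrsim d^4$. For fixed $d$ and $\lambda$ bounded below, \citet{WX} proved that a surrogate likelihood estimator has efficient rows when $n\rho\gg\log n$, and the oracle sum of squares error when $n\rho\gg(\log n)^4$. \citet{LX} treat graphs with covariates, again in fixed dimension.

Growing dimension matters because it is what enables the model to approximate general latent position graphs \citep{TSP}. It also forces weak eigenvalues, since $\lambda\le1/d$. In this paper we show that dimension, conditioning and sparsity affect efficiency only through
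\[
\eps^2=\frac1{n\rho\lambda^2}.
\]
We construct an estimator that differs from the oracle linear term by a relative error $O(\eps)$ in every direction (Theorem \ref{thm:exp}). Both conclusions of \citet{XX} then hold whenever $\eps\to0$, and so does a $\chi^2_d$ approximation for the whole row (Theorem \ref{thm:lim}). In fixed dimension the inner products may also approach or equal $0$ and $1$ (Corollary \ref{cor:fixed}). Finally, we prove that efficiency is impossible when $\eps$ has a finite positive limit (Theorem \ref{thm:low}). This converse holds around every sequence of configurations with separated inner products, and not only around a least favorable one.

Several ingredients are borrowed. Sample splitting in one-step estimation goes back at least to \citet{Sch}, and \citet{CHLZ} use it for low-rank inference. Our update is a split-sample instrumental variables estimator in the sense of \citet{AK}. The pilot estimates are out-of-sample embeddings \citep{Lev}, regularized as in \citet{LLV}. The vertex partition, and the product of three blocks used for alignment, follow \citet{AGHK}. Bounding mutual information by Fisher information through a logarithmic Sobolev inequality is an idea found in \citet{ALPC}.

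Section \ref{sec:pre} sets up the model and explains the obstacle in high dimension. Section \ref{sec:one} presents the estimator and its theory, Section \ref{sec:low} gives the converse, and Section \ref{sec:dis} lists what remains open. Proofs are in the appendices.

\medskip\noindent\textbf{Notations:} We write $[n]=\{1,\ldots,n\}$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, $\|\cdot\|\F$ the Frobenius norm, $\|\cdot\|_{2\to\infty}$ the largest row norm, and $\preceq$ the positive semidefinite order. Positive constants $C,c$ may change from line to line.

\section{Preliminaries}\label{sec:pre}

\subsection{Background on random dot product graphs}

Let $X=[x_1,\ldots,x_n]\T\in\mathbb R^{n\times d}$ have rank $d$ and satisfy $0\le x_i\T x_j\le1$ for all $i,j\in[n]$. Let $\rho\in(0,1]$. The adjacency matrix $A$ is symmetric with zero diagonal, and the $A_{ij}$, $i<j$, are independent Bernoulli variables with means $p_{ij}=\rho x_i\T x_j$. All of $X$, $d$ and $\rho$ may depend on $n$, and $d$ is known. The estimand $\rho^{1/2}X$ is identified up to an orthogonal transformation. Put
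\[
\Delta=X\T X/n,\qquad \lambda=\lambda_{\min}(\Delta),\qquad m=n\rho,\qquad \eps=(m\lambda^2)^{-1/2}.
\]
Since $\tr\Delta\le1$, we have $d\lambda\le1$. If the other positions are known, the Fisher information for $\rho^{1/2}x_i$ is $nG_i$, where
\[
G_i=\frac1n\sum_{j\ne i}\frac{x_jx_j\T}{v_{ij}},\qquad v_{ij}=x_i\T x_j(1-\rho x_i\T x_j).
\]
\citet{XX} work under the separation condition
\begin{equation}\label{sep}
\delta\le x_i\T x_j\le1-\delta\quad\text{for all }i,j\in[n],
\end{equation}
with $\delta>0$ fixed. To cover other cases, we take $\tau\in(0,1]$ and define
\[
w_{ij}=\frac1{\max(v_{ij},\tau)},\qquad G_{i,\tau}=\frac1n\sum_{j\ne i}w_{ij}x_jx_j\T,\qquad
L_i=\frac{G_{i,\tau}^{-1}}{n\rho^{1/2}}\sum_{j\ne i}w_{ij}x_j(A_{ij}-p_{ij}).
\]
The covariance of $L_i$ is at most $G_{i,\tau}^{-1}/n$. If \eqref{sep} holds and $\tau\le\delta/2$, then $G_{i,\tau}=G_i$ and the covariance equals $G_i^{-1}/n$. In that case $L_i$ is the linear term in Theorem 4 of \citet{XX}, apart from their summand $j=i$.

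\subsection{Motivation: Regression on estimated positions}

The estimator of \citet{XX} is a weighted least squares regression of the $i$th row of $A$ on initial estimates of the $\rho^{1/2}x_j$. The following calculation is only motivation and is not used later. Along the weakest eigenvector of $\Delta$, the true regressors have mean square $\rho\lambda$, and their errors have variance of order $1/(n\lambda)$. The ratio is $\eps^2$, so one expects the coefficient to be attenuated by a factor $1-\Theta(\eps^2)$. A position can have a component of order $\rho^{1/2}$ in such a direction. The resulting bias is then of order $\eps\lambda^{-1/2}\ge\eps\sqrt d$ standard errors. This is harmless for fixed $\lambda$, but it need not vanish when $\eps\to0$.

We avoid the attenuation by using two estimates of each $x_j$ with independent errors, one as a regressor and one as an instrument. The regressors must be nearly unbiased and share one coordinate system. The instruments need only be rough.

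\section{Efficient Estimation via a Cross-fitted One-step Procedure}\label{sec:one}

For $t\in\mathbb R$, let $\bar t$ be the point of $[0,\rho]$ nearest to $t$, and set $w(t)=1/\max\{\tau,\bar t(1-\bar t)/\rho\}$. Thus $w(p_{ij})=w_{ij}$. Remark \ref{rem:rho} covers unknown $\rho$.

\begin{alg}
The inputs are $A$, $d$, $\rho$ and $\tau$.
\begin{description}
\item[Step 1.] Give the vertices independent uniform labels $g(i)\in[4]$. Let $S_l=\{i:g(i)=l\}$, and let $A_{lr}$ denote the block of $A$ indexed by $S_l\times S_r$.

\item[Step 2.] For $s\in[4]$, form $\wt A_s$ from $A_{ss}$ by deleting all edges at vertices whose degree within $S_s$ exceeds $2m$. Let the diagonal matrix $\Lambda_s$ hold its $d$ largest eigenvalues, and let $V_s$ hold corresponding orthonormal eigenvectors. For $j\notin S_s$, put
\[
q_j^{(s)}=V_s\T(A_{kj})_{k\in S_s},\qquad \wt x_j^{(s)}=\Lambda_s^{-1/2}q_j^{(s)}.
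\]

\item[Step 3.] Put $Q_{rs}=V_r\T A_{rs}V_s$, and let $H$ be the symmetric part of $Q_{12}Q_{32}^{-1}Q_{31}$. Set $\wh B_1=H^{1/2}$ and $\wh B_r=Q_{r1}\wh B_1\iT$ for $r=2,3$. For $r\le3$ and $j\notin S_r$, put $\bar x_j^{(r)}=\wh B_r^{-1}q_j^{(r)}$.

\item[Step 4.] For $i\in[n]$ and $l\in[4]$, let $r<s$ be the two smallest elements of $[4]\setminus\{g(i),l\}$. Write $\bar x_j=\bar x_j^{(r)}$ and $\wt x_j=\wt x_j^{(s)}$. For $j\in S_l\setminus\{i\}$, put
\[
\wh w_{ij}=w(\wt x_i\T\wt x_j),\qquad z_{ij}=\wh w_{ij}\,\wt x_j\,1\{\|\wt x_j\|^2\le4\rho\}.
\]
With sums over $S_l\setminus\{i\}$, compute $\wh J_{il}=\sum_jz_{ij}\bar x_j\T$ and
\[
\wh x_{il}=\bar x_i+\wh J_{il}^{-1}\sum_jz_{ij}(A_{ij}-\bar x_i\T\bar x_j)=\wh J_{il}^{-1}\sum_jz_{ij}A_{ij}.
\]

\item[Output.] The estimator $\wh X=[\wh x_1,\ldots,\wh x_n]\T$ and the covariance estimates are
\[
\wh x_i=\frac14\sum_{l=1}^4\wh x_{il},\qquad
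\wh\Sigma_i=\frac\rho{16}\sum_{l=1}^4\wh J_{il}^{-1}\Big(\sum_j\frac{z_{ij}z_{ij}\T}{\wh w_{ij}}\Big)\wh J_{il}\iT.
\]
If any step is undefined, return $\wh x_i=0$ and $\wh\Sigma_i=I$.
\end{description}
\end{alg}

Every entry of the $i$th row serves once as a response, so the splitting costs no information to first order. Our first result holds for finite $n$ and does not assume \eqref{sep}.

\begin{theorem}\label{thm:exp}
There are absolute constants $c_0,C>0$ with the following property. If $\eps\le c_0\tau$, then there are an event $\cE$ with $\PP(\cE^c)\le C\tau^{-2}\eps^2$ and a random orthogonal matrix $W$ such that, for all $i\in[n]$,
\[
W\T\wh x_i-\rho^{1/2}x_i=L_i+R_i,\qquad
\E(R_iR_i\T1_\cE)\preceq C\tau^{-5}\eps^2\,\frac{\Delta^{-1}}n.
\]
\end{theorem}

Since $\Delta^{-1}\preceq\tau^{-1}G_{i,\tau}^{-1}$, the remainder is small in each direction relative to the oracle standard error in that direction. This is why no condition number appears below.

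\begin{theorem}\label{thm:lim}
Assume \eqref{sep}, fix $\tau\in(0,\delta/2]$, and suppose that $n\rho\lambda^2\to\infty$. With $W$ from Theorem \ref{thm:exp}, the following statements hold uniformly in $X$ and $i$. Constants depend only on $\tau$.
\begin{enumerate}
\item[(a)] For every $k\le d$ and every $\Psi\in\mathbb R^{k\times d}$ with $\Psi G_i^{-1}\Psi\T=I_k$,
\[
\sup_{\mathcal B\text{ convex}}\Big|\PP\big\{\sqrt n\,\Psi(W\T\wh x_i-\rho^{1/2}x_i)\in\mathcal B\big\}-\PP\{\mathrm N(0,I_k)\in\mathcal B\}\Big|\le Ck^{1/2}\eps^{2/3}.
\]
\item[(b)] The sum of squares error satisfies
\[
\|\wh XW-\rho^{1/2}X\|\F^2=\{1+O_\PP(\eps)\}\,\frac1n\sum_{i=1}^n\tr(G_i^{-1}).
\]
\item[(c)] We have $\|nG_i^{1/2}W\T\wh\Sigma_iWG_i^{1/2}-I\|=O_\PP(\eps)$, and
\[
\sup_t\Big|\PP\big\{(\wh x_i-\rho^{1/2}Wx_i)\T\wh\Sigma_i^{-1}(\wh x_i-\rho^{1/2}Wx_i)\le t\big\}-\PP(\chi^2_d\le t)\Big|\to0.
\]
\end{enumerate}
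\end{theorem}

For fixed $d$ and $\lambda$ bounded below, (a) and (b) give the conclusions of Theorem 5 of \citet{XX} as soon as $n\rho\to\infty$. In that setting the separation condition can be dropped too.

\begin{corollary}\label{cor:fixed}
Let $x_1,x_2,\ldots\in\mathbb R^d$ be a fixed sequence with $0\le x_i\T x_j\le1$. Suppose its empirical distributions converge weakly to $F$, where $\int yy\T dF(y)$ is nonsingular. Let $\rho\to\rho_*\in[0,1]$ and $n\rho\to\infty$. Define the monotone limit
\[
\Sigma_*(x)=\lim_{\tau\downarrow0}\bigg[\int\frac{yy\T\,dF(y)}{\max\{\tau,\,x\T y(1-\rho_*x\T y)\}}\bigg]^{-1}.
\]
If $\tau=\tau_n\to0$ slowly enough, then $\sqrt n(W\T\wh x_i-\rho^{1/2}x_i)\to\mathrm N(0,\Sigma_*(x_i))$ in law for each fixed $i$, and $\|\wh XW-\rho^{1/2}X\|\F^2\to\int\tr\Sigma_*\,dF$ in probability.
\end{corollary}

When the untruncated integral is finite, $\Sigma_*$ is the efficient covariance of \citet{XX}. Otherwise $\Sigma_*$ is singular.

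\medskip\noindent\textbf{Proof sketch for Theorem \ref{thm:exp}.} In Step 4, the instruments, the noise in the regressors and the responses come from disjoint blocks of $A$. Errors in the instruments and weights therefore multiply independent centered noise. They add a relative variance $O(\eps^2)$ and no bias. The noise in the regressors, and the alignment error of Step 3, enter only through $d$-dimensional projections. Their total relative variance is of order $d/(n\lambda)\le\eps^2$. No uniform row-wise control of eigenvectors is needed, so no logarithm appears.

\begin{remark}[Unknown sparsity]\label{rem:rho}
Under \eqref{sep}, let $\wh\pi$ be the edge density and let $\omega$ be an independent uniform variable on $[0,1]$. Take the least element of $\{2^{k+\omega}:k\in\mathbb Z\}$ above $2\wh\pi/\delta$, and cap it at $1$. Since $\wh\pi/\E\wh\pi\to1$ in probability, this number equals, with probability tending to one, the number $\rho'\in[\rho,4\rho/\delta]$ obtained in the same way from $\E\wh\pi$. Rewriting the model with sparsity factor $\rho'$ preserves $\rho^{1/2}X$ and $G_i$, and gives \eqref{sep} with constant $\delta^2/4$. Hence the limit statements of Theorem \ref{thm:lim} hold with this estimate in place of $\rho$, for $\tau\le\delta^2/8$.
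\end{remark}

\begin{example}[Block model with many communities]
Take $d$ equal blocks, with edge probability $\rho\alpha$ within blocks and $\rho\beta$ between blocks, where $\delta\le\beta<\alpha\le1-\delta$. Then $\lambda=(\alpha-\beta)/d$, and Theorem \ref{thm:lim} applies whenever $n\rho(\alpha-\beta)^2\gg d^2$. Thus $d=o(\sqrt{n\rho})$ is allowed for fixed $\alpha,\beta$, and $\alpha-\beta\gg(n\rho)^{-1/2}$ is allowed for fixed $d$.
\end{example}

\section{Necessity of the Signal Condition}\label{sec:low}

Efficiency at a single parameter value can be achieved by guessing that value, so a converse must require uniformity over a neighborhood. Fix a sequence $X_0$ satisfying \eqref{sep} with $2\delta$ in place of $\delta$. In this section $\lambda$ and $\eps$ refer to $X_0$. For fixed $\eta\in(0,\delta/3]$, put
\[
\mathcal N_n=\{X:\|X-X_0\|_{2\to\infty}\le\eta\sqrt\lambda\}.
\]
Every $X\in\mathcal N_n$ satisfies \eqref{sep}, and $\lambda_{\min}(X\T X/n)$ lies between $(1-\eta)^2\lambda$ and $(1+\eta)^2\lambda$.

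\begin{definition}[Uniform local efficiency]
An estimator $\wh X$ has \emph{inflation factor} $\gamma\in(0,\infty)$ if there are orthogonal matrices $W$ such that
\[
\frac{\sqrt n\,a\T(W\T\wh x_i-\rho^{1/2}x_i)}{(a\T G_i^{-1}a)^{1/2}}\to\mathrm N(0,\gamma)
\]
in law, uniformly over $X\in\mathcal N_n$, $i\in[n]$ and $a\ne0$. It is \emph{locally efficient on $\mathcal N_n$} if $\gamma=1$.
\end{definition}

The estimator may be randomized and may use $X_0$ and $\rho$. The matrix $W$ may depend arbitrarily on the data and on the true $X$.

\begin{theorem}\label{thm:low}
Suppose that $\eps\to\eps_0\in[0,\infty)$ and that some estimator has inflation factor $\gamma$.
\begin{enumerate}
\item[(a)] If $n\rho\to\infty$, then $\gamma^{-1}\le1-c\,\eta^2\min(1,\eps_0^2)$, where $c>0$ depends only on $\delta$.
\item[(b)] If $n\rho\to m_0<\infty$, then $\gamma^{-1}\le1-1/(2m_0)$.
\end{enumerate}
\end{theorem}

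With $\eps_0=0$, part (a) says that the oracle variance cannot be beaten. With $\eps_0>0$, both parts say that it cannot be attained. Combining Theorem \ref{thm:lim}(a) with Theorem \ref{thm:low}, applied along subsequences, gives the threshold.

\begin{corollary}
Suppose $\liminf n\rho\lambda^2>0$. A locally efficient estimator on $\mathcal N_n$ exists if and only if $n\rho\lambda^2\to\infty$.
\end{corollary}

When $n\rho\lambda^2\to0$, the oracle standard error in the weakest direction is of larger order than the radius of $\rho^{1/2}\mathcal N_n$. The definition then no longer requires the estimator to track that coordinate, which is why we exclude this case.

\section{Discussion}\label{sec:dis}

The results concern Algorithm 1. We do not claim that the original plug-in estimator reaches the same threshold, and we have not compared the two numerically.

The converse concerns row-wise efficiency. It does not rule out that a shrinkage estimator matches the oracle sum of squares error when $\eps_0>0$. The exact optimal inflation factor in that regime is also open.

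For the whole row, Theorem \ref{thm:lim}(c) gives valid ellipsoids throughout the range $\eps\to0$. Our approximation over all convex sets needs $d^{3/2}\eps^2\to0$, and we do not claim that this is sharp. Finally, we have not identified the exact threshold when $d$ grows and \eqref{sep} fails, although Theorem \ref{thm:exp} still applies there.

\appendix

\section{Notation and Technical Lemmas}

Throughout Appendices A and B we assume $\eps\le c_0\tau$ with $c_0$ sufficiently small, and constants are absolute. Put
\[
Y=\rho^{1/2}X,\quad P=YY\T,\quad E=A-\E A,\quad\Theta=Y\T Y=m\Delta,\quad U=Y\Theta^{-1/2},\quad\kappa=\frac1{n\lambda}.
\]
The rows of $Y$ and $U$ are $y_j$ and $u_j$. Subscripts $l,r,s$ on these matrices denote blocks. We have $U\T U=I$, and
\begin{equation}\label{basic}
\|\Theta^{-1}\|=\frac1{m\lambda},\quad\|u_j\|^2\le\kappa,\quad d\kappa\le\rho\eps^2,\quad\max\Big\{\frac1n,\frac{d^2}m,\frac d{m\lambda}\Big\}\le\eps^2.
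\end{equation}
For independent centered random vectors $\xi_j$, expanding the fourth power gives
\begin{equation}\label{four}
\E\Big\|\sum_j\xi_j\Big\|^4\le3\Big(\sum_j\E\|\xi_j\|^2\Big)^2+\sum_j\E\|\xi_j\|^4.
\end{equation}
Condition on the labels and let $l\ne r$. For fixed matrices $\Phi,\Psi$ with $d$ columns and a fixed vector $f$,
\begin{equation}\label{net}
\E\|\Phi\T E_{lr}f\|^2\le\rho\|\Phi\|\F^2\|f\|^2,\qquad\E\|\Phi\T E_{lr}\Psi\|^2\le Cd\|\Phi\|^2\|\Psi\|^2.
\end{equation}
The first bound is a variance computation. For the second, take $\|\Phi\|,\|\Psi\|\le1$. Hoeffding's inequality on two $1/4$-nets of the sphere gives $\PP(\|\Phi\T E_{lr}\Psi\|>2t)\le2\cdot9^{2d}e^{-2t^2}$, which we integrate.

For $d\times d$ matrices define
\[
\|K\|_*=\|\Theta^{1/2}K\Theta^{1/2}\|/(m\lambda).
\]
This norm dominates $\|K\|$, is invariant under transposition, and is submultiplicative. By power series, the inverse of $I+K$, and its square root when $K$ is symmetric, are within $C\|K\|_*$ of $I$ in this norm whenever $\|K\|_*\le1/2$.

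We use the following case of Theorem 2.1 of \citet{LLV}.

\begin{lemma}\label{lem:llv}
Let a graph on $n$ vertices have independent edges with probabilities at most $m/n$. With probability at least $1-1/n$ the following holds. If deleting all edges at some set of at most $10n/m$ vertices leaves maximal degree at most $2m$, then the resulting adjacency matrix is within $C\sqrt m$, in spectral norm, of the expected adjacency matrix of the original graph.
\end{lemma}

Put $\nu=\max_{r\ne s}\|V_r\T E_{rs}V_s\|$, and consider these conditions, for all $l\ne s$:
\begin{align*}
&\text{(E1)}\ \ U_l\T U_l\succeq I/8, &&\text{(E2)}\ \ \|\wt A_s-P_{ss}\|\le C\sqrt m,\\
&\text{(E3)}\ \ \|E_{ls}V_s\|^2\le2m, &&\text{(E4)}\ \ \nu^2\le m/d.
\end{align*}
Assume (E1) and (E2). By Weyl's inequality, the eigenvalues of $\wt A_s$ not in $\Lambda_s$ have modulus at most $C\sqrt m$. Hence $\|(I-V_sV_s\T)U_s\Theta U_s\T\|\le C\sqrt m$, and so $\|(I-V_sV_s\T)U_s\|\le C\eps$. It follows that $O_s=V_s\T U_s$ satisfies $\|O_s^{-1}\|\le4$. Put $B_s=V_s\T Y_s=O_s\Theta^{1/2}$. For $j\notin S_s$ and $l\neq s$, define
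\[
y_j^{(s)}=B_s^{-1}q_j^{(s)},\qquad U_l^{(s)}=U_l+E_{ls}V_sO_s\iT\Theta^{-1}.
\]
The rows of $U_l^{(s)}$ are the vectors $\Theta^{-1/2}y_j^{(s)}$, $j\in S_l$. Under (E3),
\begin{equation}\label{Us}
\|U_l^{(s)}-U_l\|\le6\eps.
\end{equation}
Moreover, $\Lambda_s=B_sB_s\T+V_s\T(\wt A_s-P_{ss})V_s$. Thus $\|B_s^{-1}\Lambda_sB_s\iT-I\|_*\le C\eps$, and
\begin{equation}\label{pilot}
(\wt x_i^{(s)})\T\wt x_j^{(s)}=(y_i^{(s)})\T(I+K_s)y_j^{(s)},\qquad\|K_s\|_*\le C\eps.
\end{equation}
Let $\wt U_l^{(s)}$ be $U_l^{(s)}$ with the rows for which $\|\wt x_j^{(s)}\|^2>4\rho$ set to zero. By \eqref{pilot}, every row of $\wt U_l^{(s)}$ has squared norm at most $5\kappa$. The last condition is
\[
\text{(E5)}\ \ \|\wt U_l^{(s)}-U_l\|\le\tau/200.
\]
Let $\cE$ be the event that (E1)--(E5) all hold. Let $\cE_{ls}$ be the larger event that (E1) holds, (E2) holds for $s$, and (E3) holds for $(l,s)$.

\begin{lemma}\label{lem:event}
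We have $\PP(\cE^c)\le C\tau^{-2}\eps^2$, $\E(\nu^21_\cE)\le Cd$, and $\E(\|\wt U_l^{(s)}-U_l\|^21_{\cE_{ls}})\le C\eps^2$.
\end{lemma}

\begin{proof}
Averaging over the labels, $\E\|4U_l\T U_l-I\|\F^2=3\sum_j\|u_j\|^4\le3d\kappa$. So (E1) fails with probability at most $C\eps^2$. From now on we condition on labels satisfying (E1).

A degree exceeds $2m$ with probability at most $e^{-m/3}$. By Markov's inequality, more than $10n/m$ vertices are trimmed with probability at most $C/m$. The diagonal of $P$ has norm at most $1$. Lemma \ref{lem:llv} therefore shows that (E2) fails with probability at most $C\eps^2$.

Now condition also on the diagonal blocks. The rows $\beta_j$ of $E_{ls}V_s$ are independent, with $\E\beta_j\beta_j\T\preceq\rho I$. By \eqref{four}, $\E\|\beta_j\|^4\le3\rho^2d^2+\rho d\le4\rho d^2$. Hence $\|\sum_j(\beta_j\beta_j\T-\E\beta_j\beta_j\T)\|\F>m$ has probability at most $4d^2/m\le4\eps^2$, which handles (E3). By \eqref{net}, $\E\nu^2\le Cd$, so (E4) fails with probability at most $Cd^2/m\le C\eps^2$.

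Assume (E2) for $s$, and let $\chi_j$ indicate that row $j$ is set to zero. The $\chi_j$ are conditionally independent. By \eqref{pilot}, $\chi_j=1$ implies $\|y_j^{(s)}-y_j\|^2>\rho/2$. Since $y_j^{(s)}-y_j=\Theta^{-1/2}O_s^{-1}\beta_j$, we obtain $\E\chi_j\le32d/(m\lambda)\le32\eps^2$. Therefore
\[
\E\Big\|\sum_j\chi_ju_ju_j\T\Big\|\le32\eps^2+\E\Big\|\sum_j(\chi_j-\E\chi_j)u_ju_j\T\Big\|\F\le32\eps^2+(32\eps^2d\kappa)^{1/2}\le C\eps^2.
\]
Also $\|\wt U_l^{(s)}-U_l\|\le\|U_l^{(s)}-U_l\|+\|\sum_j\chi_ju_ju_j\T\|^{1/2}$. With \eqref{Us}, this proves the last claim. Markov's inequality then handles (E5).
\end{proof}

\begin{lemma}\label{lem:weight}
Fix $i$ and $l$, and take $s$ as in Step 4. Let $\theta=(\wh w_{ij}-w_{ij})_{j\in S_l\setminus\{i\}}$. Then $\E(\kappa\|\theta\|^21_{\cE_{ls}})\le C\tau^{-4}\eps^2$.
\end{lemma}

\begin{proof}
Put $\alpha=\Theta^{1/2}(y_i^{(s)}-y_i)=O_s^{-1}V_s\T(E_{ki})_{k\in S_s}$. Then $\E(\|\alpha\|^21_{\cE_{ls}})\le16\rho d$. By \eqref{pilot}, the vector $(\wt x_i\T\wt x_j-p_{ij})_{j\in S_l}$ equals
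\[
E_{ls}V_sO_s\iT u_i+U_l^{(s)}\big\{\alpha+\Theta^{1/2}K_s\Theta^{1/2}(u_i+\Theta^{-1}\alpha)\big\}.
\]
Since $\|\Theta^{1/2}K_s\Theta^{1/2}\|\le C\sqrt m$, its norm is at most $C(\sqrt{m\kappa}+\|\alpha\|)$ on $\cE_{ls}$. Both $m\kappa$ and $\rho d$ are at most $\rho/\lambda$. The function $w$ is Lipschitz with constant $1/(\rho\tau^2)$. The required bound follows from $\kappa/(\rho\lambda)=\eps^2$.
\end{proof}

\begin{lemma}\label{lem:align}
Under \textup{(E1)}, \textup{(E2)} and \textup{(E4)}, there is an orthogonal $W$ such that, for $r\le3$,
\[
\wh B_r=B_rT_rW\T,\qquad\|T_r-I\|_*\le C\nu/(m\lambda)\le C\eps/\sqrt d.
\]
\end{lemma}

\begin{proof}
For $r\ne s$ we have $Q_{rs}=B_r(I+K_{rs})B_s\T$, where $K_{rs}=B_r^{-1}V_r\T E_{rs}V_sB_s\iT$ and $\|K_{rs}\|_*\le16\nu/(m\lambda)$. Hence
\[
Q_{12}Q_{32}^{-1}Q_{31}=B_1(I+K_{12})(I+K_{32})^{-1}(I+K_{31})B_1\T.
\]
So $H=B_1(I+K)B_1\T$ with $K$ symmetric and $\|K\|_*\le C\nu/(m\lambda)$. In particular, $H$ is positive definite. Put $T_1=(I+K)^{1/2}$ and $W\T=T_1^{-1}B_1^{-1}H^{1/2}$. Then $W\T W=I$ and $\wh B_1=B_1T_1W\T$. For $r=2,3$, the claim holds with $T_r=(I+K_{r1})T_1^{-1}$.
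\end{proof}

\section{Proof of Theorem \ref{thm:exp}}

Take $W$ from Lemma \ref{lem:align}, and set $W=I$ where that lemma does not apply. Fix $i$ and $l$, with $r,s$ as in Step 4. Let $D_l$ and $\wh D_l$ be the diagonal matrices of the $w_{ij}$ and $\wh w_{ij}$, $j\in S_l$, with a zero at $j=i$. Their other diagonal entries lie in $[1,1/\tau]$. Put
\[
e_l=(E_{ij})_{j\in S_l},\quad Z=\wh D_l\wt U_l^{(s)},\quad M_l=Z\T U_l^{(r)},\quad\Gamma_l=M_l^{-1}Z\T,\quad J_l=U_l\T D_lU_l,\quad J=\sum_{l=1}^4J_l.
\]
Given the labels, $Z$ depends on blocks $(s,s)$, $(l,s)$ and $(g(i),s)$ of $A$. The matrix $U_l^{(r)}$ depends on blocks $(r,r)$ and $(l,r)$, and $e_l$ depends on block $(g(i),l)$. These three collections are disjoint, and hence independent.

Let $\cE'\supset\cE$ be the intersection of $\cE_{lr}$, $\cE_{ls}$ and (E5) for $(l,s)$. It does not involve $e_l$. On $\cE'$, both $J_l$ and $U_l\T\wh D_lU_l$ are at least $(1/8-\kappa)I\succeq I/10$. By (E5) and \eqref{Us}, $\|M_l-U_l\T\wh D_lU_l\|\le1/32$. Thus
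\begin{equation}\label{bounds}
\|M_l^{-1}\|\le16,\qquad\|Z\|\le2/\tau\qquad\text{on }\cE'.
\end{equation}

\medskip\noindent\emph{An exact decomposition.} The matrix with rows $z_{ij}\T$ equals $Z$ times an invertible matrix, and this factor cancels in Step 4. Also $\bar x_j=WT_r^{-1}y_j^{(r)}$. Therefore $W\T\wh x_{il}=T_r\T y^*$, where $y^*=\Theta^{-1/2}\Gamma_l(A_{ij})_{j\in S_l}$. With $f=V_rO_r\iT u_i$, we have
\[
(A_{ij})_{j\in S_l}=U_l^{(r)}\Theta^{1/2}y_i+e_l-E_{lr}f,
\]
except in coordinate $i$, which $Z\T$ ignores. Since $\Gamma_lU_l^{(r)}=I$,
\begin{equation}\label{dec}
\Theta^{1/2}(W\T\wh x_{il}-y_i)=\Gamma_le_l+\phi_1+\phi_2,
\end{equation}
where $\phi_1=-\Gamma_lE_{lr}f$ and $\phi_2=\Theta^{1/2}(T_r\T-I)y^*$.

\medskip\noindent\emph{Regressor noise and alignment.} On $\cE$ we have $\|\phi_1\|\le16\|Z\T E_{lr}f\|$, $\|Z\|\F^2\le4d/\tau^2$ and $\|f\|^2\le16\kappa$. The pair $(Z,f)$ is independent of $E_{lr}$. So \eqref{net} gives $\E(\|\phi_1\|^21_\cE)\le C\tau^{-2}\rho d\kappa$. Next,
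\[
\phi_2=\Theta^{1/2}(T_r\T-I)\Theta^{1/2}\{u_i+\Theta^{-1}(\Gamma_le_l+\phi_1)\}.
\]
By Lemma \ref{lem:align}, $\|\phi_2\|\le C\nu\sqrt\kappa+C\eps d^{-1/2}\|\Gamma_le_l+\phi_1\|$ on $\cE$. Conditioning on $\Gamma_l$ gives $\E(\|\Gamma_le_l\|^21_{\cE'})\le C\tau^{-2}\rho d$. With Lemma \ref{lem:event} and \eqref{basic}, we obtain
\begin{equation}\label{phi}
\E\{(\|\phi_1\|^2+\|\phi_2\|^2)1_\cE\}\le C\tau^{-2}\rho\eps^2.
\end{equation}

\medskip\noindent\emph{Instruments and weights.} Put $\Gamma_l^0=J_l^{-1}U_l\T D_l$. Under (E1), $\|\Gamma_l^0\|^2\le10/\tau$. We have
\[
\Gamma_l-\Gamma_l^0=M_l^{-1}\{(Z-D_lU_l)\T+(J_l-M_l)\Gamma_l^0\}.
\]
On $\cE'$,
\[
\|J_l-M_l\|\le2\|Z-D_lU_l\|+6\eps/\tau,\qquad\|Z-D_lU_l\|\le\tau^{-1}\|\wt U_l^{(s)}-U_l\|+\sqrt\kappa\|\theta\|.
\]
Lemmas \ref{lem:event} and \ref{lem:weight} and \eqref{bounds} give $\E(\|\Gamma_l-\Gamma_l^0\|^21_{\cE'})\le C\tau^{-5}\eps^2$. The conditional covariance of $e_l$ is at most $\rho I$. Hence, for every unit vector $b$,
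\begin{equation}\label{inst}
\E\big[\{b\T(\Gamma_l-\Gamma_l^0)e_l\}^21_\cE\big]\le C\tau^{-5}\rho\eps^2.
\end{equation}

\medskip\noindent\emph{Averaging.} The matrix $J$ does not depend on the labels. It satisfies $J\succeq I/2$ and $G_{i,\tau}=\Delta^{1/2}J\Delta^{1/2}$. Thus $\Theta^{1/2}L_i=J^{-1}\sum_lU_l\T D_le_l$, and
\[
\frac14\sum_l\Gamma_l^0e_l-\Theta^{1/2}L_i=\sum_lJ^{-1}(J/4-J_l)\Gamma_l^0e_l.
\]
Averaging over the labels gives
\begin{equation}\label{Jl}
\E\|J_l-J/4\|\F^2\le\tau^{-2}\sum_j\|u_j\|^4\le\tau^{-2}\eps^2.
\end{equation}
So the preceding difference has second moment at most $C\tau^{-3}\rho\eps^2$ on $\cE$. Combining this with \eqref{dec}, \eqref{phi} and \eqref{inst} yields
\[
\E(\Theta^{1/2}R_iR_i\T\Theta^{1/2}1_\cE)\preceq C\tau^{-5}\rho\eps^2I.
\]
Since $\rho\Theta^{-1}=\Delta^{-1}/n$, the theorem follows. \qed

\section{Proofs of Theorem \ref{thm:lim} and Corollary \ref{cor:fixed}}

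Constants may now depend on $\tau$. Write $L_i=\sum_{j\ne i}\gamma_{ij}E_{ij}$. Then $\Theta^{1/2}\gamma_{ij}=J^{-1}w_{ij}u_j$, which has norm at most $C\sqrt\kappa$.

\subsection{Proof of part (a)}

We use two known facts. First, if independent centered vectors $\xi_j\in\mathbb R^k$ have total covariance $I_k$, then the law of their sum differs from $\mathrm N(0,I_k)$ by at most $Ck^{1/4}\sum_j\E\|\xi_j\|^3$ on every convex set \citep{Ben}. Second, the points within distance $t$ of the boundary of a convex set have standard Gaussian measure at most $Ck^{1/4}t$ \citep{Ball,Ben}.

Take $\xi_j=\sqrt n\Psi\gamma_{ij}E_{ij}$. Since $\Psi\Delta^{-1}\Psi\T\preceq\tau^{-1}I_k$, we have $\|\xi_j\|^2\le C\kappa/\rho=C\eps^2\lambda\le C\eps^2/k$. Hence $\sum_j\E\|\xi_j\|^3\le Ck^{1/2}\eps$. Theorem \ref{thm:exp} gives $\E(n\|\Psi R_i\|^21_\cE)\le Ck\eps^2$. For every $t>0$, the supremum in (a) is therefore at most
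\[
C\{k^{3/4}\eps+k^{1/4}t+k\eps^2/t^2+\eps^2\}.
\]
Choose $t=k^{1/4}\eps^{2/3}$. This proves the bound when $k^{1/2}\eps^{2/3}\le1$, and it is trivial otherwise. \qed

\subsection{Proof of part (b)}

Put $t_n=\tr\Delta^{-1}\ge1$ and $\Sigma_{i,\tau}=n\,\mathrm{cov}(L_i)\preceq2\Delta^{-1}$. We have $\|\gamma_{ij}\|^2\le C\kappa/(m\lambda)=C\eps^2/n$. So \eqref{four} gives $\E\|L_i\|^4\le Ct_n^2/n^2$. Each nonempty set of edge variables is contained in at most two rows of $A$. The Hoeffding decomposition therefore gives
\[
\var\Big(\sum_i\|L_i\|^2\Big)\le2\sum_i\var(\|L_i\|^2)\le Ct_n^2/n\le C\eps^2t_n^2.
\]
By Theorem \ref{thm:exp}, $\sum_i\|R_i\|^2=O_\PP(\eps^2t_n)$. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{sse}
\|\wh XW-Y\|\F^2=\frac1n\sum_i\tr\Sigma_{i,\tau}+O_\PP(\eps t_n).
\end{equation}
This argument does not use \eqref{sep}. Under \eqref{sep}, $\Sigma_{i,\tau}=G_i^{-1}\succeq\tau\Delta^{-1}$, and (b) follows. \qed

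\subsection{Proof of part (c)}

We argue along an arbitrary sequence of models and vertices $i$. Let $\mathcal G$ be generated by the labels and the edges not incident to $i$. Write $\wt U_l$ for $\wt U_l^{(s)}$, with $s$ as in Step 4. In both $\wt U_l$ and $U_l$, set row $i$ to zero if it is present. These matrices are then $\mathcal G$-measurable. Define
\begin{gather*}
M_l^0=\wt U_l\T D_lU_l,\qquad N_l^0=\wt U_l\T D_l\wt U_l,\qquad N_l=\wt U_l\T\wh D_l\wt U_l,\\
\zeta=\rho^{-1/2}\Theta^{1/2}(W\T\wh x_i-y_i),\qquad\zeta_0=\frac1{4\rho^{1/2}}\sum_l(M_l^0)^{-1}\wt U_l\T D_le_l.
\end{gather*}
Because $\var(A_{ij})=\rho/w_{ij}$, the conditional covariance of $\zeta_0$ given $\mathcal G$ is
\[
\Omega=\frac1{16}\sum_l(M_l^0)^{-1}N_l^0(M_l^0)\iT.
\]
Lemma \ref{lem:event} and \eqref{Jl} show that $\|\Omega-J^{-1}\|=O_\PP(\eps)$. With $\wt T_l=\Theta^{1/2}T_r\T\Theta^{-1/2}$, the algebra leading to \eqref{dec} gives
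\[
\wh\Omega:=\rho^{-1}\Theta^{1/2}W\T\wh\Sigma_iW\Theta^{1/2}=\frac1{16}\sum_l\wt T_lM_l^{-1}N_lM_l\iT\wt T_l\T.
\]
The statistic in (c) is $\zeta\T\wh\Omega^{-1}\zeta$. We work on the $\mathcal G$-measurable event, of probability tending to one, where $\wt U_l$, $(M_l^0)^{-1}$ and $\Omega^{\pm1}$ have bounded norms and the rows of $\wt U_l$ have squared norm at most $5\kappa$. There the summands of $\zeta_0$ have norm at most $C\sqrt{\kappa/\rho}\le C\eps$. By \eqref{four}, every $\mathcal G$-measurable vector $f$ satisfies
\begin{equation}\label{zf}
\E\{(f\T\zeta_0)^4\mid\mathcal G\}\le C\|f\|^4.
\end{equation}

\medskip\noindent\emph{Replacing $\zeta$ by $\zeta_0$.} Lemma \ref{lem:align} gives $\|\wt T_l-I\|=O_\PP(\eps/\sqrt d)$. Also,
\[
M_l-M_l^0=\wt U_l\T(\wh D_l-D_l)U_l+Z\T E_{lr}V_rO_r\iT\Theta^{-1}.
\]
By \eqref{net}, the last term has spectral norm $O_\PP\{\sqrt d/(m\lambda)\}=O_\PP(\eps/\sqrt d)$. By Lemma \ref{lem:weight}, $\|(\wh D_l-D_l)\wt U_l\|\F=O_\PP(\eps)$. Hence $\|\Gamma_l-(M_l^0)^{-1}\wt U_l\T D_l\|\F=O_\PP(\eps)$. Given the labels, this matrix is independent of $e_l$. With \eqref{dec} and \eqref{phi}, it follows that $\|\zeta-\zeta_0\|=O_\PP(\eps)$. Note that $\|\zeta_0\|=O_\PP(\sqrt d)$.

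\medskip\noindent\emph{Replacing $\wh\Omega$ by $\Omega$.} Call a random matrix $K$ \emph{small} if $\|K\|=O_\PP(\eps)$ and
\[
|(\Phi\zeta_0)\T K\Phi'\zeta_0|+\|K\Phi\zeta_0\|^2+\|K\T\Phi\zeta_0\|^2=O_\PP(\eps\sqrt d)
\]
for all $\mathcal G$-measurable $d\times d$ matrices $\Phi,\Phi'$ of norm $O_\PP(1)$. Any matrix of norm $O_\PP(\eps/\sqrt d)$ is small.

The matrix $\Xi\T(\wh D_l-D_l)\Xi'$ is also small for $\Xi,\Xi'\in\{\wt U_l,U_l\}$. Indeed, if $\psi_j$ are the rows of $\Xi$ or $\Xi'$, then \eqref{zf} gives $\sum_j(\psi_j\T\Phi\zeta_0)^4=O_\PP(d\kappa)$. The entries of $\theta$ are bounded. So, by the Cauchy--Schwarz inequality, each of the three terms is $\|\theta\|\,O_\PP(\sqrt{d\kappa})=O_\PP(\eps\sqrt d)$. Consequently $M_l-M_l^0$, $N_l-N_l^0$ and $\wt T_l-I$ are small.

Smallness is preserved by sums, by transposition, and by multiplication by $\mathcal G$-measurable matrices of norm $O_\PP(1)$. Moreover, $K_1BK_2$ is small if $K_1,K_2$ are small and $B$ is any matrix of norm $O_\PP(1)$. Apply these rules with the identity
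\[
(M+K)^{-1}-M^{-1}=-M^{-1}KM^{-1}+M^{-1}K(M+K)^{-1}KM^{-1}.
\]
They show that $\wh\Omega-\Omega$ and $\wh\Omega^{-1}-\Omega^{-1}$ are small. In particular $\|\wh\Omega-J^{-1}\|=O_\PP(\eps)$, which is equivalent to the first claim in (c). We also obtain
\begin{equation}\label{wald}
\zeta\T\wh\Omega^{-1}\zeta=\|\Omega^{-1/2}\zeta_0\|^2+O_\PP(\eps\sqrt d).
\end{equation}

\medskip\noindent\emph{Gaussian replacement.} Given $\mathcal G$, write $\Omega^{-1/2}\zeta_0=\sum_jf_jE_{ij}$. Then $\|f_j\|\le C\eps$ and $\sum_j\|f_j\|^2\var(E_{ij})=d$. Let $\varphi$ have three bounded derivatives, and put $h(z)=\varphi\{(\|z\|^2-d)/\sqrt d\}$. For $\|f\|\le1$,
\[
\Big|\frac{\partial^3}{\partial t^3}h(z+tf)\Big|\le\frac{C_\varphi}d\Big\{|f\T(z+tf)|^3+\|f\|^2|f\T(z+tf)|\Big\}.
\]
Replace the $E_{ij}$ one at a time by centered normal variables of the same variance. Every hybrid partial sum satisfies \eqref{zf}. For both kinds of variable, the third to sixth absolute moments are at most $C\var(E_{ij})$. By Taylor's theorem, the total change in $\E h$ is at most
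\[
C_\varphi d^{-1}\sum_j\|f_j\|^3\var(E_{ij})\le C_\varphi\eps.
\]
The distribution functions of $(\chi_d^2-d)/\sqrt d$, $d\ge1$, are uniformly equicontinuous. Smoothing the indicators of half-lines and using \eqref{wald} completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:fixed}}

Fix $\tau$. Write $v=x\T y(1-\rho_*x\T y)$ and $v_\tau=\max(v,\tau)$, and put
\[
G_\tau(x)=\int v_\tau^{-1}yy\T dF,\qquad\Sigma_\tau(x)=G_\tau(x)^{-1}\Big(\int vv_\tau^{-2}yy\T dF\Big)G_\tau(x)^{-1}.
\]
The integrands are bounded and uniformly Lipschitz in $(x,y)$. Weak convergence therefore gives $\max_i\|\Sigma_{i,\tau}-\Sigma_\tau(x_i)\|\to0$. The summands of $\sqrt nL_i$ are $O(m^{-1/2})$, and $\eps\to0$. So Lindeberg's theorem, Theorem \ref{thm:exp} and \eqref{sse} give both conclusions with $\Sigma_\tau$ in place of $\Sigma_*$.

Clearly $\Sigma_\tau\preceq G_\tau^{-1}\preceq(\int yy\T dF)^{-1}$. For $\tau'>0$, the matrix Cauchy--Schwarz inequality gives
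\[
G_\tau^{-1}\Big(\int v_{\tau'}v_\tau^{-2}yy\T dF\Big)G_\tau^{-1}\succeq G_{\tau'}^{-1}\succeq\Sigma_*.
\]
Letting $\tau'\downarrow0$ shows that $\Sigma_\tau\succeq\Sigma_*$. Hence $\Sigma_\tau\to\Sigma_*$ pointwise and boundedly as $\tau\downarrow0$. A diagonal argument over $\tau=1,1/2,1/3,\ldots$ and the countably many $i$ finishes the proof. \qed

\section{Proof of Theorem \ref{thm:low}}

We perturb a set $\mathcal T$ of $N$ target vertices by independent uniform signs $\sigma_i$, setting $x_i=x_{0i}+\sigma_ihb_i$ for fixed vectors $b_i$ and a small constant $h>0$. The other positions may depend on further independent signs $\xi_j$, with $x_j$ a function of $\xi_j$. All configurations used lie in $\mathcal N_n$. We write $\mathsf I$ for mutual information, and $A^{(-i)}$ for the graph without vertex $i$.

\subsection{Two information inequalities}

\begin{lemma}\label{lem:fisher}
Fix $i\in\mathcal T$ and $\sigma_{-i}$, and let $x_i=x_{0i}+tb_i$ with $|t|\le h$. For $j\ne i$, put
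\[
z_j=\rho b_i\T x_j,\qquad\bar z_j=\E(z_j\mid A^{(-i)},\xi_{-j}),\qquad\mathcal I_i(t)=\sum_{j\ne i}\E\frac{\bar z_j^2}{p_{ij}(1-p_{ij})}.
\]
Then $\mathsf I(\sigma_i;A\mid\sigma_{-i})\le\frac12h^2\max_{\sigma_{-i}}\sup_{|t|\le h}\mathcal I_i(t)$.
\end{lemma}

\begin{proof}
For a function $f$ of $A$, let $\nabla_jf$ be its value at $A_{ij}=1$ minus its value at $A_{ij}=0$. Then $\frac d{dt}\E f=\sum_j\E(z_j\nabla_jf)$. Given $(A^{(-i)},\xi_{-j})$, the variables $A_{ik}$, $k\ne j$, are independent of $\xi_j$. Hence $z_j$ may be replaced by $\bar z_j$, and
\[
\frac d{dt}\E f=\E(fS),\qquad S=\sum_{j\ne i}\bar z_j\frac{A_{ij}-p_{ij}}{p_{ij}(1-p_{ij})}.
\]
The score of the marginal law $P_t$ of $A$ is thus $\E(S\mid A)$. Its Fisher information is at most $\E S^2=\mathcal I_i(t)$. Integrating the derivative of $\sqrt{P_t}$ gives
\[
\sum_A\{\sqrt{P_h(A)}-\sqrt{P_{-h}(A)}\}^2\le h^2\sup_t\mathcal I_i(t).
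\]
The two-point logarithmic Sobolev inequality \citep{Gross} states that, for $\alpha,\beta\ge0$,
\[
\tfrac12\alpha\log\alpha+\tfrac12\beta\log\beta-\tfrac{\alpha+\beta}2\log\tfrac{\alpha+\beta}2\le\tfrac12(\sqrt\alpha-\sqrt\beta)^2.
\]
Apply it with $\alpha=P_h(A)$ and $\beta=P_{-h}(A)$, and sum over $A$.
\end{proof}

\begin{lemma}\label{lem:rot}
Suppose $d=o(N)$. For $i\in\mathcal T$, let $g_i$ be a deterministic increasing affine function of $a\T W\T\wh x_i$, with a common deterministic vector $a$. Suppose that the laws of $g_i$ given $\sigma_i=\pm1$ converge, uniformly in $i$, to $Q_{\pm h}$. Here $(Q_t)$ is a smooth family of nondegenerate normal laws with Fisher information $\mathcal I_0$ at $t=0$. If this holds for all small $h$, then
\[
\mathcal I_0\le\liminf_{h\downarrow0}\ \limsup_{n\to\infty}\ \max_{i,\sigma_{-i}}\sup_{|t|\le h}\mathcal I_i(t).
\]
\end{lemma}

\begin{proof}
Partition the line by $L$ fixed points, and let $\bar g_i$ be the cell containing $g_i$. Condition on $A$ and on the estimator's auxiliary randomness. Then $\bar g=(\bar g_i)_{i\in\mathcal T}$ is determined by the position of $Wa\in\mathbb R^d$ relative to $NL$ affine half-spaces. By the Sauer--Shelah lemma, it takes at most $\{eNL/(d+1)\}^{d+1}=e^{o(N)}$ values. Since the signs are independent,
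\[
\sum_i\mathsf I(\sigma_i;\bar g_i)\le\mathsf I(\sigma;\bar g)\le\mathsf I(\sigma;A)+o(N)\le\sum_i\mathsf I(\sigma_i;A\mid\sigma_{-i})+o(N).
\]
Divide by $N$, let $n\to\infty$, and take the supremum over partitions. The left side becomes the mutual information between a uniform sign and an observation from $Q_{\pm h}$. This equals $\frac12h^2\mathcal I_0+o(h^2)$ as $h\to0$. Lemma \ref{lem:fisher} bounds the right side.
\end{proof}

\subsection{Proof of part (a)}

Constants depend only on $\delta$. Let $\mathcal T$ be any set of $N=\lceil n^{3/4}\rceil$ vertices. Since $d\le1/\lambda=\eps\sqrt m$, we have $d=o(N)$. Let $a$ be a unit eigenvector of $\Delta_0=X_0\T X_0/n$ with eigenvalue $\lambda$. Let $v_{ij}^0\in[\delta,1]$ denote $v_{ij}$ at $X_0$. Put $s=\eta\min(1,\eps_0)\sqrt\lambda$, and define
\[
x_j=x_{0j}+s\xi_ja\quad(j\notin\mathcal T),\qquad
\bar G_i=\frac1n\sum_{j\ne i}\frac{x_{0j}x_{0j}\T+s^2aa\T}{v_{ij}^0},\qquad
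b_i=\frac{\bar G_i^{-1}a}{(m\,a\T\bar G_i^{-1}a)^{1/2}}.
\]
For large $n$, $\Delta_0/2\preceq\bar G_i\preceq C\Delta_0$. Also $m\,b_i\T\bar G_ib_i=1$, so $\|b_i\|^2\le2/(m\lambda)=2\eps^2\lambda$. Hence $X\in\mathcal N_n$ for small $h$.

We have $m\lambda=\sqrt m/\eps\to\infty$, so $\|b_i\|\to0$. Moreover $s\to0$, because either $\eps_0=0$ or $\lambda\to0$. Therefore $v_{ij}=\{1+o(1)\}v_{ij}^0$ uniformly.

Write $n^{-1}\sum_{j\ne i}x_jx_j\T/v_{ij}^0=\bar G_i+\mathcal R_i$. We claim that, uniformly in $i$ and $\sigma$,
\begin{equation}\label{conc}
\E\|\Delta_0^{-1/2}\mathcal R_i\Delta_0^{-1/2}\|\to0.
\end{equation}
The vertices outside $\mathcal T$ contribute only cross terms. After multiplication by $\Delta_0^{-1/2}$ on both sides, their norm is at most
\[
\frac2n\Big\|\sum_{j\notin\mathcal T}\xi_j\Delta_0^{-1/2}x_{0j}/v_{ij}^0\Big\|,
\]
which has second moment $O(d/n)$. For a unit vector $f$, the targets contribute at most $Cn^{-1}\sum_{k\in\mathcal T}(|f\T\Delta_0^{-1/2}x_{0k}|+1)\le C\sqrt{N/n}$ to the quadratic form. This proves \eqref{conc}.

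It follows that $a\T G_i^{-1}a/a\T\bar G_i^{-1}a\to1$ in probability. So the variables
\[
g_i=\frac{\sqrt n\,a\T(W\T\wh x_i-\rho^{1/2}x_{0i})}{(a\T\bar G_i^{-1}a)^{1/2}}
\]
satisfy Lemma \ref{lem:rot} with $Q_t=\mathrm N(t,\gamma)$ and $\mathcal I_0=1/\gamma$.

It remains to bound $\mathcal I_i(t)$. We have
\[
\mathcal I_i(t)=\{1+o(1)\}\sum_{j\ne i}\frac{\E z_j^2-\E\var(z_j\mid A^{(-i)},\xi_{-j})}{\rho v_{ij}^0}.
\]
By \eqref{conc}, the terms $\E z_j^2$ contribute $m\,b_i\T(\bar G_i+\E\mathcal R_i)b_i=1+o(1)$. Since $(b_i\T a)^2=a\T\bar G_i^{-1}a/m\ge c/(m\lambda)$, the subtracted terms contribute at least
\[
c\,\frac{s^2}\lambda\min_{j\notin\mathcal T}\E\var(\xi_j\mid A^{(-i)},\xi_{-j}).
\]
Fix $\xi_{-j}$, and let $P_\pm$ be the laws of $(A_{jk})_{k\ne i,j}$ under $\xi_j=\pm1$. By the Cauchy--Schwarz inequality, the expected conditional variance satisfies
\[
\sum\frac{2P_+P_-}{P_++P_-}\ge\Big(\sum\sqrt{P_+P_-}\Big)^2.
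\]
Changing $\xi_j$ changes $p_{jk}$ by $2\rho s\,a\T x_k$. By \eqref{sep}, the Hellinger affinity of this edge is at least $1-C\rho s^2(a\T x_k)^2$, which exceeds $1/2$ for large $n$. Also $\sum_k(a\T x_k)^2\le4n\lambda$, and $ms^2\lambda=\eta^2\min(1,\eps_0^2)/\eps^2\le1$ for large $n$. Thus the product of the affinities is at least $e^{-C}$. We conclude that, uniformly in $i$, $\sigma_{-i}$ and $|t|\le h$,
\[
\mathcal I_i(t)\le1-c\,\eta^2\min(1,\eps_0^2)+o(1).
\]
Lemma \ref{lem:rot} completes the proof. \qed

\subsection{Proof of part (b)}

Since $\eps$ and $m$ are bounded, $\lambda$ is bounded below. Hence $d$ is bounded, and $\rho\to0$. Put $a=n^{-1}\sum_jx_{0j}$ and $\mu_i=m\,a\T x_{0i}\in[2\delta m,m]$. By the pigeonhole principle, along a subsequence we can choose $N=\lceil\sqrt n\rceil$ targets on which $\mu_i$ converges uniformly to some $\mu\in(0,m_0]$. Take $b_i=x_{0i}$, and leave the other vertices unperturbed. Then $X\in\mathcal N_n$ for small $h$.

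We have $G_ix_i=n^{-1}\sum_{j\ne i}x_j/(1-p_{ij})=a+o(1)$, and $G_i^{-1}$ is bounded. Hence $a\T G_i^{-1}a=a\T x_i+o(1)$. So $g_i=\sqrt{nm}\,a\T W\T\wh x_i$ satisfies Lemma \ref{lem:rot} with
\[
Q_t=\mathrm N\big((1+t)\mu,\ \gamma(1+t)\mu\big),\qquad\mathcal I_0=\mu/\gamma+1/2.
\]
On the other hand,
\[
\mathcal I_i(t)=\sum_{j\ne i}\frac{(\rho x_{0i}\T x_j)^2}{p_{ij}(1-p_{ij})}=\frac\mu{1+t}+o(1).
\]
Therefore $\mu/\gamma+1/2\le\mu$, which gives $\gamma^{-1}\le1-1/(2\mu)\le1-1/(2m_0)$. \qed

\end{document}
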